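\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}

\title{The rhombic dodecahedral inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimensions $5,6,7,8$ a parallelohedron of inradius $1$ has surface area at least
\[
 40\sqrt2,\qquad 48\sqrt3,\qquad 112,\qquad 128,
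\]
respectively, and that the only minimizers are the Voronoi cells of $D_5$, $E_6$, $E_7$ and $E_8$. Each constant is $d$ times the least covolume of a lattice packing of unit balls in $\R^d$, as are the known constants for $d\le4$. We also show that this formula fails in every dimension $d\ge9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A parallelohedron in $\R^d$ is a convex polytope that tiles the space by translations. The basic examples are the Voronoi cells $\Vor(\Lambda)$ of lattices $\Lambda$. Voronoi conjectured that all other examples are affine images of these, and this is known up to dimension five~\cite{Garber}.

This paper is about the least surface area of a parallelohedron with given inradius. Bezdek~\cite{Bezdek2000} conjectured that in dimension three the minimizer is the regular rhombic dodecahedron; see also~\cite[Conjecture~2]{Langi}. Cesaroni and Novaga~\cite{CNrhombic} recently proved this conjecture.

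We denote by $\Vol(P)$, $\Area(P):=\mathcal H^{d-1}(\partial P)$ and $r(P)$ the volume, the surface area and the inradius of a convex body $P\subset\R^d$. Let $\Delta_d$ be the least covolume of a lattice packing of unit balls in $\R^d$. Up to dimension eight it is attained by a multiple of a root lattice $L_d$, see~\cite{SPLAG}:
\[
\begin{array}{c|ccccccc}
 d&2&3&4&5&6&7&8\\ \hline
 L_d&A_2&A_3&D_4&D_5&E_6&E_7&E_8\\
 d\Delta_d&4\sqrt3&12\sqrt2&32&40\sqrt2&48\sqrt3&112&128
\end{array}
\]
The theorem of~\cite{CNrhombic} is the case $d=3$ of the following statement.

\begin{theorem}[Main result]\label{thm:main}
Let $5\le d\le8$. Every $d$-dimensional parallelohedron $P$ satisfies
\begin{equation}\label{eq:main}
 \Area(P)\ge d\Delta_d\,r(P)^{d-1},
\end{equation}
with equality exactly when $P$ is similar to $\Vor(L_d)$.
\end{theorem}

The planar case of \eqref{eq:main} is elementary. The case $d=4$ is due to Novaga and Song~\cite[Corollary~1.3]{NSfour}, who deduce it from their theorem that the regular $24$-cell has the least area at fixed volume. In~\cite{NSasymptotic} they determine the asymptotics of the fixed-volume problem as $d\to\infty$, and describe the individual dimensions from five on as currently out of reach. Combining the known cases with Theorem~\ref{thm:main} and Proposition~\ref{prop:nine}, we obtain the exact range of validity of the inequality.

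\begin{corollary}\label{cor:range}
Let $d\ge2$. Inequality \eqref{eq:main} holds for all $d$-dimensional parallelohedra if and only if $d\le8$.
\end{corollary}

The packing bound $\Vol(P)\ge\Delta_d\,r(P)^d$ does not give \eqref{eq:main}, because the decomposition of $P$ into pyramids yields $\Area(P)\le d\Vol(P)/r(P)$, which points the wrong way. The proofs in dimensions three and four use sharp fixed-volume inequalities (see~\cite{CNtruncated,HalesSong,NSfour}) and an explicit description of all parallelohedra. We use neither of these, and we do not assume Voronoi's conjecture.

Our starting point is that $P$ has at most $2(2^d-1)$ facets. A non-sharp isoperimetric inequality then shows that the lattice of a competitor has covolume within $6\%$ of the optimum, and therefore lies in an explicit neighbourhood of $L_d$. There the divergence theorem bounds the area from below, up to a loss caused by the facets that do not correspond to roots. The inscribed ball forces these facets to be thin. The comparison between a gain from the divergence identity and a loss from new facets is also the mechanism of~\cite[Section~3]{NSfour}, where the cells are affine images of Voronoi cells and the estimates are different. The only computer-assisted input we use is the classification of perfect lattices, through Theorem~\ref{thm:perfect}.

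Two stronger questions are not settled here. We do not know whether the cells in Theorem~\ref{thm:main} also minimize the area at fixed volume; in dimension three the rhombic dodecahedron does not~\cite{CNtruncated,HalesSong}. Nor do we treat Bezdek's problem~\cite{Bezdek2013} on tilings by convex cells that are not translates of each other.

\smallskip
\noindent{\bf Plan of the paper.}
Section~\ref{sec:nine} recalls the structure of parallelohedra and deals with $d\ge9$. Section~\ref{sec:reduction} places the lattice of a competitor near $L_d$. Section~\ref{sec:vectors} lists its possible facet vectors, and Section~\ref{sec:extra} estimates the facets that do not correspond to roots. Section~\ref{sec:deficit} turns these estimates into a lower bound for the area. Theorem~\ref{thm:main} is proved in Section~\ref{sec:mainproof}.

\smallskip
\noindent{\bf AI statement.} This paper was written by an AI system. Its decimal constants are evaluations of the displayed formulas and have not been checked with software.

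\section{Dimensions nine and higher}\label{sec:nine}

We use the following results of Minkowski, Venkov~\cite{Venkov} and McMullen~\cite{McMullen}. A parallelohedron $P$ is centrally symmetric, and we put its center at the origin. By convexity it contains the centered ball of radius $r(P)$. It tiles face to face by a lattice $\Lambda$ of covolume $\Vol(P)$, and $v/2\notin\operatorname{int}P$ for $v\in\Lambda\setminus\{0\}$.

Each facet has the form $F_v=P\cap(P+v)$ and is symmetric about $v/2$; we call $v\in\Lambda$ a \emph{facet vector}. The facet vectors generate $\Lambda$, none lies in $2\Lambda$, and two of them are congruent modulo $2\Lambda$ only if they are equal or opposite. In particular there are at most $2(2^d-1)$ facets.

The projection of $P$ along a $(d-2)$-face is a parallelogram or a centrally symmetric hexagon, and the facets over its sides form a \emph{belt}. The $(d-2)$-faces between consecutive facets of a belt are congruent. If $F_{v'},F_v,F_{v''}$ are consecutive in a belt of six facets, then $v=v'+v''$. If $F_{v'},F_v$ are consecutive in a belt of four, then $(v\pm v')/2\in P$.

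The \emph{norm} of a lattice vector $v$ is $|v|^2$, and the \emph{determinant} of a lattice is its squared covolume.

\begin{proposition}\label{prop:nine}
If $d\ge9$, the Voronoi cell $P$ of a densest lattice satisfies $\Area(P)<d\Delta_d\,r(P)^{d-1}$.
\end{proposition}

\begin{proof}
Scale the lattice $\Lambda$ to have minimal norm $2$. The facet $F_v$ is at distance $|v|/2\ge r(P)$ from the origin. Hence $\Area(P)\le d\Vol(P)/r(P)=d\Delta_d\,r(P)^{d-1}$, with equality only if all facet vectors have norm $2$.

In that case $\Lambda$ is a root lattice, by a theorem of Rajan and Shende~\cite{RajanShende} whose proof is short. If $x\in\Lambda$ had $2<|x|^2<4$, then $|x-v|^2\ge2$ would give $v\cdot x<2$ for every facet vector $v$, and $x/2$ would be interior to $P$. So no such $x$ exists. Applying this to sums and differences of facet vectors shows that their inner products are integers.

A densest lattice is perfect, hence not an orthogonal sum. Thus $\Lambda$ is $A_d$ or $D_d$, and its determinant is at least $4$. But the orthogonal sum of copies of $E_8$ and at most one of $A_1,L_2,\dots,L_7$ has minimal norm $2$ and determinant at most $4$. This reducible lattice would also be densest, a contradiction.
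\end{proof}

\section{Reduction to a neighbourhood of the root lattice}\label{sec:reduction}

From now on $5\le d\le8$ and $L=L_d$, with roots of norm $2$. A list of four numbers refers to $d=5,6,7,8$, in this order. We need three standard facts; see~\cite[Chapters~4 and~21]{SPLAG}.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} The cell $\Vor(L)$ is defined by the inequalities $\alpha\cdot x\le1$, where $\alpha$ runs over the roots. Its inradius is $1/\sqrt2$ and its circumradius is at most $\sqrt{3/2}$. Its volume is $V_*=2^{-d/2}\Delta_d=2,\sqrt3,\sqrt2,1$, and its area is $A_*=\sqrt2\,dV_*$.
\item\label{R2} The vectors of norm $4$ in one class modulo $2L$ form a \emph{frame} $\{\pm2e_1,\dots,\pm2e_k\}$, where the $e_i$ are orthonormal and the vectors $\pm e_i\pm e_j$, $i\ne j$, are roots. In $D_5$ there are one frame with $k=5$ and ten with $k=4$, two in each coordinate hyperplane. In $E_6$ there are $27$ with $k=5$. In $E_7$ there are $63$ with $k=6$, each orthogonal to a root. In $E_8$ there are $135$ with $k=8$.
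\item\label{R3} Every vector of norm $6$ is a sum of two roots with inner product $1$, except for the $56$ minimal vectors of $2E_7^*\subset E_7$. We call these \emph{exceptional}. They are congruent to each other modulo $2L$ and have even inner products with $L$. Each has inner product $2$ with exactly $27$ roots.
\end{enumerate}

We call a parallelohedron $P$, with lattice $\Lambda$, a \emph{competitor} if
\[
 r(P)=1/\sqrt2\qquad\text{and}\qquad\Area(P)\le A_*.
\]
We must show that every competitor is congruent to $\Vor(L)$. The lattice of a competitor has minimal norm at least $2$. We set
\[
 \ell:=2\log\bigl(\Vol(P)/V_*\bigr)
\]
and fix the following constants.
\begin{equation}\label{eq:constants}
\begin{array}{c|cccc}
 d&5&6&7&8\\ \hline
 \ell_0&0.1092&0.1108&0.1162&0.097\\
 \tau_0&0.1365&0.132&0.146&0.12\\
 \nu&2/3&1/2&1/2&1/2\\
 \gamma&3&5/2&23/8&13/4
\end{array}
\end{equation}

\begin{lemma}\label{lem:volume}
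Every competitor satisfies $\ell<\ell_0$.
\end{lemma}

\begin{proof}
Let $Q$ be the polytope circumscribed about the unit ball with the same facet normals as $P$. Lindel\"of's inequality, a case of Minkowski's first inequality~\cite[Section~7.2]{Schneider}, states that $\Area(P)^d\ge d^d\Vol(P)^{d-1}\Vol(Q)$. Since $A_*^d=d^dV_*^{d-1}\Delta_d$, we get
\begin{equation}\label{eq:lindelof}
 \ell\le\frac2{d-1}\log\frac{\Delta_d}{\Vol(Q)}.
\end{equation}
Each facet hyperplane of $Q$ cuts one cap from the centered ball of radius $\rho>1$. If $\omega_j$ is the volume of the unit ball of $\R^j$, it follows that
\[
 \Vol(Q)\ge\omega_d\rho^d-2(2^d-1)\,\omega_{d-1}\int_1^\rho(\rho^2-s^2)^{(d-1)/2}\,ds .
\]
For $\rho=1.18$ the right-hand side exceeds $9.095$, $10.505$, $11.295$, $11.405$. Substitution in \eqref{eq:lindelof} gives the claim.
\end{proof}

For a symmetric matrix $H$ we write $H(x):=x^THx$. The symbol $\|\cdot\|$ denotes the Frobenius norm of a matrix. We call $H$ \emph{admissible} if $H(\alpha)\ge0$ for all roots $\alpha$.

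In an irreducible root system with Coxeter number $h$, the sum $\sum_{\alpha>0}\alpha\alpha^T$ over the positive roots is $h$ times the projection onto the span of the system. Hence an admissible form has nonnegative trace on every subspace spanned by roots.

\begin{lemma}\label{lem:cone}
If $H$ is admissible and $\tau=\tr H$, then $H+\nu\tau I\ge0$ and $\|H\|^2\le\gamma\tau^2$.
\end{lemma}

\begin{proof}
\noindent\textbf{Case 1: $L=D_5$.} In the usual coordinates put $x_i=H_{ii}$. Admissibility means $2|H_{ij}|\le x_i+x_j$ for $i\neq j$. If $x_1=-m<0$, then $x-m(-1,1,1,1,1)$ has nonnegative entries. So $x$ is a convex combination of permutations of $\tau(1,0,0,0,0)$ and $\frac\tau3(-1,1,1,1,1)$. In particular $|x|\le\tau$, and
\[
 \|H\|^2\le|x|^2+\frac12\sum_{i<j}(x_i+x_j)^2=\frac52|x|^2+\frac12\tau^2\le3\tau^2 .
\]
For a unit vector $u$ we have $H(u)\ge\sum_ix_iu_i^2-\sum_{i<j}(x_i+x_j)|u_iu_j|$, and this bound is linear in $x$. Put $s=(1-u_1^2)^{1/2}$, so that $\sum_{j>1}|u_j|\le2s$. At the two points above, the bound is at least $\tau(u_1^2-2|u_1|s)$ and $-\frac\tau3(u_1^2+2s^2)$, respectively. Both are at least $-2\tau/3$.

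\medskip
\noindent\textbf{Case 2: $L=E_d$.} The only quartic invariants of the Weyl group are the multiples of $|x|^4$; this is strong perfection in the sense of B.~B.~Venkov~\cite[Chapter~16]{Martinet}. Polarizing $\sum_{\alpha>0}(\alpha\cdot x)^4$ gives
\begin{equation}\label{eq:design}
 \sum_{\alpha>0}H(\alpha)\,\alpha\alpha^T=\frac{2h}{d+2}(2H+\tau I),
\end{equation}
which proves the first assertion.

We claim that $H(\alpha)+H(\beta)\le3\tau$ for distinct positive roots. Let $s$ be the trace of $H$ on their plane. If $\alpha\cdot\beta\ne0$, the values of $H$ on the three positive roots of this plane add up to $3s$. The orthogonal complement is spanned by a root system of type $2A_2$, $A_5$ or $E_6$, so $s\le\tau$. If $\alpha\cdot\beta=0$, then $H(\alpha)+H(\beta)=2s$. The roots in the complement have type $A_3$, $D_4+A_1$ or $D_6$, and span a subspace of codimension at most one in it. So $s\le3\tau/2$ by the first assertion, and the claim follows.

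Let $M=\max_\alpha H(\alpha)$, and recall that $\sum_{\alpha>0}H(\alpha)=h\tau$ with $h\ge12$. Then
\[
 \sum_{\alpha>0}H(\alpha)^2\le\tfrac32h\tau^2 .
\]
This is clear if $M\le3\tau/2$. Otherwise the sum is at most
\[
 M^2+(3\tau-M)(h\tau-M)=\tfrac32h\tau^2-(M-\tfrac32\tau)(h\tau-2M),
\]
and $2M\le6\tau$. Pairing \eqref{eq:design} with $H$ now gives $\|H\|^2\le(3d+2)\tau^2/8$.
\end{proof}

The first part of the next statement is due to Voronoi~\cite{Voronoi}; see~\cite[Chapter~7]{Martinet}. The second is read off from the classification of perfect lattices by Korkine and Zolotareff, Barnes and Jaquet-Chiffelle for $d=5,6,7$, see~\cite[Chapter~6]{Martinet}, and by Dutour Sikiri\'c, Sch\"urmann and Vallentin~\cite{DSV} for $d=8$. The lists are available in~\cite{Catalogue}.

\begin{theorem}\label{thm:perfect}
\textup{(i)} Every positive definite matrix can be written as $\sum_z\mu_zzz^T$ with $\mu_z\ge0$, where $z\in\mathbb Z^d$ runs over the minimal vectors of a single perfect form.

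\textup{(ii)} For $5\le d\le8$, a perfect lattice of minimal norm $2$ and determinant less than $\frac98V_*^2$ is isometric to $L_d$.
\end{theorem}

\begin{proposition}\label{prop:near}
Let $P$ be a competitor. After an orthogonal transformation, $\Lambda=TL$ for a symmetric positive definite matrix $T$ such that $G:=T^2=I+H$ with $H$ admissible. Moreover $\tau:=\tr H$ satisfies
\begin{equation}\label{eq:near}
 0\le\frac{\tau}{\tau_0}\le\frac{\ell}{\ell_0}<1,\qquad \|H\|<\frac14,\qquad 0.909\,I\le G\le\frac54I .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma$ be a Gram matrix of $\Lambda$. Write $\Gamma^{-1}=\sum_z\mu_zzz^T$ as in Theorem~\ref{thm:perfect}(i), for a perfect form $X$ of minimum $2$. Then
\[
 \tr(\Gamma^{-1}X)=2\sum_z\mu_z\le\sum_z\mu_z\Gamma(z)=d .
\]
By AM--GM and Lemma~\ref{lem:volume}, $\det X\le\det\Gamma=e^\ell V_*^2<\frac98V_*^2$. So $X$ is a Gram matrix of $L$. Let $T$ be the positive polar factor of the map between the corresponding bases of $L$ and $\Lambda$. Then $\tr G^{-1}\le d$ and $\log\det G=\ell$. The form $H$ is admissible because $G(\alpha)\ge2$ for each root.

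We first bound $\tau$ roughly. Put $f_1(g)=g-1-\log g$ and $f_2(g)=g^{-1}-1+\log g\ge0$. The eigenvalues $g_i$ of $G$ satisfy $\sum_if_2(g_i)\le\ell<f_2(1.7)$, so $g_i<1.7$. Since $f_1'=gf_2'$ and both functions vanish at $1$, we have $f_1\le1.7f_2$ on $(0,1.7]$. Hence $\tau=\ell+\sum_if_1(g_i)\le2.7\,\ell<1/3$.

If $\tau=0$, then $H=0$ and we are done. Let $\tau>0$ and put
\[
 p=\frac{\gamma+\nu}{1+d\nu},\qquad N=\frac{1+d\nu}{p+\nu},\qquad c=1-\nu\tau,\qquad y_i=g_i-c .
\]
By Lemma~\ref{lem:cone}, $y_i\ge0$, $\sum y_i=(1+d\nu)\tau$ and $\sum y_i^2\le(p+\nu)\tau\sum y_i$. The function $f(y)=\int_0^1(c+sy)^{-1}ds$ is convex and decreasing, and $\log g_i=\log c+y_if(y_i)$. Jensen's inequality with weights $y_i$ gives
\[
 \ell\ge d\log c+(1+d\nu)\tau\,f\bigl((p+\nu)\tau\bigr)=N\log(1+p\tau)+(d-N)\log(1-\nu\tau)=:\Psi(\tau).
\]
Here $(p,N)=(\frac{11}{13},\frac{169}{59})$ for $d=5$, and $(p,N)=(\frac34,\frac{2d+4}5)$ otherwise. The function $\Psi$ is concave, $\Psi(0)=0$, $\Psi(1/3)>0.16$, and
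\[
 \Psi(\tau_0)>0.1093,\quad0.11089,\quad0.1163,\quad0.0972 .
\]
Thus $\Psi>\ell_0$ on $[\tau_0,1/3]$, which forces $\tau<\tau_0$. Concavity then gives $\ell\ge\ell_0\tau/\tau_0$. The remaining bounds follow from Lemma~\ref{lem:cone}, since $\sqrt\gamma\,\tau_0<1/4$ and $\nu\tau_0\le0.091$.
\end{proof}

\section{The facet vectors of a competitor}\label{sec:vectors}

In Sections~\ref{sec:vectors}--\ref{sec:deficit} we fix a competitor $P$ and keep the notation of Proposition~\ref{prop:near}. The body $P_0:=T^{-1}P$ is a parallelohedron with lattice $L$. Facets and facet vectors will be those of $P_0$. We write $|x|_*:=|T^{-1}x|$, so that $|x|^2\le\frac54|x|_*^2$.

For each root $\alpha$ the point $\alpha/2$ is not interior to $P_0$. Separating it from $\operatorname{int}P_0$, we find a vector $\varphi_\alpha$ such that
\begin{equation}\label{eq:phi}
 \varphi_\alpha\cdot\alpha=2,\qquad|\varphi_\alpha\cdot x|\le1\ \text{ for }x\in P_0,\qquad|\varphi_\alpha|_*\le\sqrt2 .
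\end{equation}
The third property follows from the second, because $P$ contains the centered ball of radius $1/\sqrt2$. The vector $\varphi_\alpha-\alpha$ is orthogonal to $\alpha$, and its squared length is $|\varphi_\alpha|^2-2\le1/2$. Therefore
\begin{equation}\label{eq:tilt}
 (\varphi_\alpha\cdot x-\alpha\cdot x)^2\le\frac12|x|^2-\frac14(\alpha\cdot x)^2\qquad\text{for all }x\in\R^d.
\end{equation}

\begin{lemma}\label{lem:radius}
Every $x\in P_0$ satisfies $|x|^2<2.11,\ 2.165,\ 2.51,\ 2.75$.
\end{lemma}

\begin{proof}
Let $x\ne0$, $e=x/|x|$ and $s=\sqrt{1+1/\nu}$. By Lemma~\ref{lem:cone}, the matrix $I+ee^T/\nu$ pairs nonnegatively with every admissible form. By Farkas' lemma it equals $\sum_\alpha\mu_\alpha\alpha\alpha^T$ for some $\mu_\alpha\ge0$. Then $M:=\sum\mu_\alpha=(d+1/\nu)/2$ and $\sum\mu_\alpha(\alpha\cdot e)^2=s^2$. The vectors $z_\alpha=\alpha-(1-1/s)(\alpha\cdot e)e$ satisfy $\sum\mu_\alpha z_\alpha z_\alpha^T=I$.

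By \eqref{eq:phi}, $\varphi_\alpha\cdot z_\alpha\le\sqrt{2G(z_\alpha)}$ and $|\varphi_\alpha\cdot e|\le1/|x|$. The Cauchy--Schwarz inequality gives
\[
 2M=\sum_\alpha\mu_\alpha\,\varphi_\alpha\cdot\alpha\le\sqrt{2M\tr G}+\frac{(s-1)\sqrt M}{|x|}.
\]
Hence
\[
 |x|\le\frac{\sqrt{1+1/\nu}-1}{\sqrt2\,\bigl(\sqrt{d+1/\nu}-\sqrt{d+\tau_0}\bigr)},
\]
and it remains to insert the values \eqref{eq:constants}.
\end{proof}

\begin{lemma}\label{lem:short}
If $v\in L\setminus\{0\}$ and $v/2\in P_0$, then $v$ is a root, has norm $4$, or is exceptional.
\end{lemma}

\begin{proof}
We have $|v|^2\le10$ by Lemma~\ref{lem:radius}, and $\varphi_\beta\cdot v\le2$ for all roots $\beta$. Choose a root $\alpha$ maximizing $m=\alpha\cdot v$. If $m\le2$, then $v/2\in\Vor(L)$, so $|v|^2\le6$. A non-exceptional vector of norm $6$ has $m=3$ by \ref{R3}, so the claim holds in this case.

If $m\ge4$, or if $m=3$ and $|v|^2=6$, then \eqref{eq:tilt} gives $\varphi_\alpha\cdot v>2$, which is impossible. Two cases with $m=3$ remain. In both, $\alpha\cdot(v-\alpha)=1$.

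\medskip
\noindent\textbf{Case 1: $|v|^2=10$.} The vector $v-\alpha$ has norm $6$ and an odd inner product with $\alpha$. By \ref{R3} it equals $\beta+\beta'$ for roots with $\beta\cdot\beta'=1$, and we may assume $\alpha\cdot\beta\ge1$. Then $\beta\cdot v\ge4$, contradicting $m=3$.

\medskip
\noindent\textbf{Case 2: $|v|^2=8$.} Now $v-\alpha=2e_1$ belongs to a frame, and $\alpha\cdot e_1=1/2$. As $\alpha\cdot(e_1\pm e_i)\in\{0,\pm1\}$, we can choose signs so that $\alpha\cdot e_i=1/2$ for $i=2,3,4$. The roots $\alpha_1=\alpha$ and $\alpha_i=e_1+e_i$, $i=2,3,4$, satisfy $\alpha_i\cdot v=3$ and $\alpha_i\cdot\alpha_j=1$ for $i\ne j$. Put $z_i=(5\alpha_i-v)/4$. Then $|z_i|^2=7/4$ and $z_i\cdot z_j=3/16$ for $i\ne j$.

Since $\varphi_{\alpha_i}\cdot z_i\ge2$, \eqref{eq:phi} gives $G(z_i)\ge2$, that is, $H(z_i)\ge1/4$. We reach the contradiction
\[
 1\le\sum_{i=1}^4H(z_i)\le\|H\|\,\Bigl\|\sum_{i=1}^4z_iz_i^T\Bigr\|<\frac14\sqrt{\frac{49}4+\frac{27}{64}}<1 .\qedhere
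\]
\end{proof}

\section{The extra facets}\label{sec:extra}

We call a facet vector \emph{extra} if it is not a root. For a facet vector $v$ and a frame $C=\{\pm2e_1,\dots,\pm2e_k\}$ we put
\[
 m_v:=\Vol\bigl(\conv(\{0\}\cup F_v)\bigr),\qquad g_v:=\frac{G(v)}{|v|^2},\qquad\tau_C:=\sum_{i=1}^kH(e_i).
\]
We also write $n=k-1$ and use the following constants.
\begin{equation}\label{eq:frameconstants}
\begin{array}{c|cccc}
 n&3&4&5&7\\ \hline
 \bar\tau_n&0.182&0.198&0.146&0.12\\
 \bar w_n&0.377&0.387&0.351&0.329\\
 K_n&0.297&0.113&0.0365&0.0035
\end{array}
\end{equation}

We have $0\le\tau_C\le\bar\tau_n$. Indeed, if $k=d$, then $\tau_C=\tau$. If $k=d-1$, then $\tau_C=\tau-H(e_d)$, where $e_d$ is a unit vector orthogonal to $C$. In $D_5$ we have $H(e_d)\ge-\tau/3$, by Case~1 in the proof of Lemma~\ref{lem:cone}. In $E_6$ we have $H(e_d)\ge-\tau/2$, by the same lemma. In $E_7$ we have $H(e_d)\ge0$, because $\sqrt2e_d$ is a root.

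Set $\lambda_C=1$ if $k=d$. If $k=d-1$, set $\lambda_C=2.11,\ 2.16,\ 2.08$ for $d=5,6,7$, respectively. The next estimate is the main step of the proof.

\begin{proposition}\label{prop:thin}
If a facet vector $v$ belongs to the frame $C$, then
\[
 \frac{d\,m_v}{\sqrt{g_v}}\le\lambda_CK_n\tau_C .
\]
\end{proposition}

\begin{proof}
Let $v=2e_1$ and use coordinates in the orthonormal basis $e_1,\dots,e_d$. Write $F_v=e_1+Y$ with $Y=-Y$, and let $Y'$ be the orthogonal projection of $Y$ onto $e_1^\perp$. Then $d\,m_v=\mathcal H^{d-1}(Y')$. The indices $i,j$ run from $2$ to $k$. Put
\[
 g=g_v=1+a,\qquad a'=\frac a{1+a},\qquad t=\sum_iH_{ii}=\tau_C-a .
\]
Admissibility gives $a+H_{ii}\ge0$ and $2|H_{ij}|\le H_{ii}+H_{jj}$ for $i\neq j$. Hence
\begin{equation}\label{eq:trange}
 a\ge-\frac tn,\qquad0\le t\le\frac n{n-1}\,\tau_C\le0.273 .
\end{equation}

\subsubsection*{Step 1: the long direction}
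Suppose that $k=d-1$, and let $y\in Y$. Since $e_1\pm y\in P_0$, Lemma~\ref{lem:radius} gives $|y|^2<1.11,\ 1.165,\ 1.51$ for $d=5,6,7$. If $d=7$, we also apply \eqref{eq:tilt} to the root $\sqrt2e_7$ and the point $y\in P_0$. This gives $\sqrt2|y_7|-1\le\sqrt{(1.51-y_7^2)/2}$, so $|y_7|<1.04$. In all three cases $|y_d|\le\lambda_C/2$.

For $k=d-1$ as well as $k=d$, it is therefore enough to prove that every section of $Y'$ parallel to the span of $e_2,\dots,e_k$ has $n$-dimensional volume
\begin{equation}\label{eq:section}
 S\le\sqrt g\,K_n\tau_C .
\end{equation}

\subsubsection*{Step 2: the thin directions}
Fix $i$ and let $\varphi_\pm=\varphi_{e_1\pm e_i}$. By \eqref{eq:phi} and \eqref{eq:tilt}, the numbers $c_\pm=\varphi_\pm\cdot e_1$ lie in $[\frac12,1]$, and $|\varphi_\pm\cdot y|\le1-c_\pm$ on $Y$. Define
\[
 \zeta=\frac12\Bigl(\frac{\varphi_+}{c_+}-\frac{\varphi_-}{c_-}\Bigr),\qquad\sigma=\frac12\Bigl(\frac1{c_+}+\frac1{c_-}\Bigr)-1 .
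\]
Then $\zeta\cdot e_1=0$, $\zeta\cdot e_i=1+2\sigma$, and $|\zeta\cdot y|\le\sigma$ on $Y'$. In particular $\sigma>0$.

The vector $\chi=Ge_1/g$ satisfies $\chi\cdot e_1=1$, and $|\chi+x|_*^2=1/g+|x|_*^2$ whenever $x\cdot e_1=0$. Write $\varphi_\pm/c_\pm=\chi+x_\pm$. Then $\chi+\zeta$ is the midpoint of $\chi+x_+$ and $\chi-x_-$, whose $*$-lengths are at most $\sqrt2/c_+$ and $\sqrt2/c_-$. Hence
\[
 1/g+|\zeta|_*^2\le2(1+\sigma)^2 .
\]
In terms of $\psi_i=\zeta/(1+2\sigma)$ and $w_i=2\sigma/(1+2\sigma)\in(0,1)$, we have proved that
\begin{equation}\label{eq:slabs}
 \psi_i\cdot e_i=1,\qquad|\psi_i\cdot y|\le\frac{w_i}2\ \text{ on }Y',\qquad|\psi_i|_*^2\le1+(1-w_i)^2a'-\frac{w_i^2}2 .
\end{equation}

Let $w$ be the arithmetic mean of the $w_i$, and put
\[
 Z=t+n(1-w)^2a',\qquad W=\frac{nw^2}2 .
\]
We have $|\psi_i-Ge_i|_*^2=|\psi_i|_*^2-1+H_{ii}$. The last bound in \eqref{eq:slabs} is concave in $w_i$, because $a'<1/2$. Summing over $i$, we obtain
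\begin{equation}\label{eq:budget}
 \sum_i|\psi_i-Ge_i|_*^2\le Z-W .
\end{equation}
In particular $0<W\le Z$.

\subsubsection*{Step 3: the determinant}
Write the $n\times n$ matrix $(\psi_i\cdot e_j)$ as $I+E$. Its diagonal entries are $1$, and $E_{ij}=H_{ij}+(\psi_i-Ge_i)\cdot e_j$ for $i\ne j$.

Let $\xi=\tau_C$ if $n=3$, and $\xi=\min\{t,\tau_C\}$ if $n\ge4$. Any sum of two or more of $H_{11},\dots,H_{kk}$ is nonnegative, so $H_{ii}+H_{jj}\le\xi$ for $i\neq j$. Consequently
\[
 \sum_{i\ne j}H_{ij}^2\le\frac12\sum_{i<j}(H_{ii}+H_{jj})^2\le(n-1)\xi\,\frac t2 .
\]
By \eqref{eq:budget} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Ebound}
 \|E\|^2\le\Bigl(\sqrt{(n-1)\xi\,t/2}+\sqrt{\tfrac54(Z-W)}\Bigr)^2\le\Theta\Bigl(1-\bigl(1-\tfrac t2\bigr)\frac WZ\Bigr),
\end{equation}
where
\[
 \Theta:=(n-1)\xi+\frac{5Z}{4(1-t/2)} .
\]

We claim that $\Theta\le1$. If $t\ge\bar\tau_n$, then $a\le0$ and $Z\le t\le n\bar\tau_n/(n-1)$. Together with $\xi\le\bar\tau_n$, this gives $\Theta<0.98$ for each column of \eqref{eq:frameconstants}.

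If $t\le\bar\tau_n$, we use $x/(1+x)\le0.84x+0.007$ for $x\ge0$. It shows that
\[
 (n-1)\xi+\frac54Z+\frac t2\le(n-1)\xi+\frac74t+\frac{5n}4\bigl(0.84(\bar\tau_n-t)+0.007\bigr).
\]
Bound $\xi$ by $\bar\tau_3$ if $n=3$, and by $t$ if $n\ge4$. The right-hand side becomes affine in $t$. For each $n$ it is less than $0.97$ at $t=0$ and less than $0.992$ at $t=\bar\tau_n$. Hence $\frac54Z\le1-\frac t2-(n-1)\xi\le(1-\frac t2)(1-(n-1)\xi)$, and the claim follows.

Thus $\varepsilon:=\|E\|<1$. Since $\tr E=0$ and $|\tr E^m|\le\varepsilon^m$ for $m\ge2$, the series for $\tr\log(I+E)$ gives $\det(I+E)\ge(1-\varepsilon)e^\varepsilon\ge1-\varepsilon^2$. By \eqref{eq:slabs}, each section of $Y'$ lies in a parallelepiped of volume $\prod_iw_i/\det(I+E)$. Using AM--GM and \eqref{eq:Ebound}, we get
\begin{equation}\label{eq:Sbound}
 S\le\frac{w^nZ}{(1-t/2)W}=\frac{2w^{n-2}Z}{n(1-t/2)} .
\end{equation}

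\subsubsection*{Step 4: the constant}
By \eqref{eq:trange}, $\sqrt g\ge\sqrt{1-t/3}\ge1-t/5$, so $(1-t/2)\sqrt g\ge1-0.7t$. Since $a'\le a$,
\[
 \frac Zn\le z(t):=\frac tn+(1-w)^2(\tau_C-t).
\]
Keep $w$ and $\tau_C$ fixed and regard $z$ as an affine function on the interval $[0,n\tau_C/(n-1)]$. Its values at the endpoints are $(1-w)^2\tau_C$ and $w(2-w)\tau_C/(n-1)$. As $W\le Z$, one of them is at least $w^2/2$. So either $w/(1-w)\le\sqrt{2\bar\tau_n}$ or $w\le4\bar\tau_n/(n-1)$. In both cases $w\le\bar w_n$.

By \eqref{eq:Sbound}, inequality \eqref{eq:section} follows from $2w^{n-2}z(t)\le K_n\tau_C(1-0.7t)$. Both sides are affine in $t$, so it is enough to check the endpoints. Since $1-0.7\cdot0.273>0.8$, it suffices that
\[
 2w^{n-2}(1-w)^2\le K_n\qquad\text{and}\qquad\frac{2w^{n-1}(2-w)}{n-1}\le0.8\,K_n .
\]
For $n=3$ the first left-hand side is at most $8/27<K_3$. All other left-hand sides are increasing on $[0,\bar w_n]$, and the inequalities hold at $w=\bar w_n$.
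\end{proof}

In dimension seven there may be one further pair of extra facets. We compare it with its neighbours.

\begin{lemma}\label{lem:exceptional}
Let $d=7$ and let $v$ be an exceptional facet vector. There is a set $\mathcal B$ of at most $27$ facet vectors of norm $4$ such that
\[
 m_v\le\frac{1+\sqrt2}6\sum_{b\in\mathcal B}m_b .
\]
\end{lemma}

\begin{proof}
The facet $F_v$ is not in a belt of four. Otherwise $(v\pm v')/2\in P_0$ for some facet vector $v'$, and one of $v\pm v'$ has norm at least $8$, contradicting Lemma~\ref{lem:short}.

In a belt of six, the neighbours of $F_v$ give a decomposition $v=v'+v''$. Neither summand is exceptional, since the other would lie in $2L$. By \ref{R3}, $|v''|^2=6-2v\cdot v'+|v'|^2\equiv|v'|^2+2\pmod4$. Hence the summands are a root $\alpha$ and a vector $b$ of norm $4$, with $\alpha\cdot v=2$ and $\alpha\cdot b=0$. There are at most $27$ such roots, and each determines its belt. Let $\mathcal B$ be the set of the corresponding vectors $b$.

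Fix one of these belts. For $x\in\{v,b\}$, let $m'_x$ be the total volume of the two sets $\conv(\{0,x/2\}\cup R)$, where $R$ is the intersection of $F_x$ with one of its neighbours in the belt. The volume $m_v$ is the sum of the $m_v'$ over all belts through $F_v$. So it is enough to prove that
\begin{equation}\label{eq:belt}
 m'_b\le m_b/6\qquad\text{and}\qquad m'_v\le(1+\sqrt2)\,m'_b .
\end{equation}

The first inequality is a case of the cone-volume bound in~\cite{HSW}. Let $R$ be a facet of the symmetric six-dimensional polytope $F_b$, at distance $s$ from its center. By the Brunn--Minkowski inequality, $\mathcal H^6(F_b)\ge2s\mathcal H^5(R)$. The two pyramids from the center over $R$ and its opposite have total volume $2s\mathcal H^5(R)/6$.

For the second inequality, project along the $(d-2)$-faces of the belt, and denote the images of vectors by bars. Let $s_\alpha,s_v,s_b$ be the consecutive side vectors of the hexagon with midpoints $\bar\alpha/2,\bar v/2,\bar b/2$. Then $\bar b=s_\alpha+s_v$ and $\bar v=s_\alpha-s_b$. For a suitable orientation the numbers
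\[
 X_1=\det(s_\alpha,s_v),\qquad X_2=\det(s_v,s_b),\qquad X_3=\det(s_\alpha,s_b)
\]
are positive. Since the $(d-2)$-faces of the belt are congruent,
\[
 \frac{m'_v}{m'_b}=\frac{|\det(\bar v,s_v)|}{|\det(\bar b,s_b)|}=\frac{X_1+X_2}{X_3+X_2}\le\max\Bigl\{1,\frac{X_1}{X_3}\Bigr\}.
\]
The point $\alpha/2$ is the center of $F_\alpha$, so $\varphi_\alpha$ is normal to this facet and $\varphi_\alpha\cdot x$ is proportional to $\det(s_\alpha,\bar x)$. By \eqref{eq:tilt}, $|\varphi_\alpha\cdot b|\le\sqrt2$. Therefore
\[
 \frac{X_1}{X_3}=\frac{|\varphi_\alpha\cdot b|}{|\varphi_\alpha\cdot v|}\le\frac{\sqrt2}{2-\sqrt2}=1+\sqrt2,
\]
which completes the proof of \eqref{eq:belt}.
\end{proof}

\section{The area deficit inequality}\label{sec:deficit}

Put $\kappa_v=0.295$ if $v$ has norm $4$, and $\kappa_v=0.43$ if $v$ is exceptional. We measure the extra facets by
\[
 \mathcal E:=\frac1{V_*}\sum_{v\ \mathrm{extra}}\frac{\kappa_vm_v}{\sqrt{g_v}},
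\]
where $v$ and $-v$ are both counted.

\begin{proposition}\label{prop:deficit}
We have $\Area(P)/A_*\ge e^{\ell/2}\bigl(e^{-\ell/(2d)}-\mathcal E\bigr)$.
\end{proposition}

\begin{proof}
Let $A_v$ and $u_v$ be the area and the outer unit normal of the facet $TF_v$ of $P$. Its centroid is $Tv/2$, and $\det T=e^{\ell/2}$. The divergence theorem for the field $x\mapsto T^{-1}x$ and AM--GM give
\begin{equation}\label{eq:divergence}
 \sum_vA_v\,u_v\cdot v=2\Vol(P)\tr T^{-1}\ge2dV_*\,e^{\ell/2}e^{-\ell/(2d)} .
\end{equation}
If $v$ is a root, then $u_v\cdot v\le\sqrt2$.

Let $v$ be extra, and let $\theta$ be the angle between $v$ and $Tv$. By \eqref{eq:near}, the eigenvalues of $T$ are within $0.083$ of $1.036$. So $\sin\theta\le0.083/1.036$ and $\cos\theta>0.9967$. For both values of $\kappa_v$ it follows that
\[
 \Bigl|v-\frac{\kappa_v}{\sqrt{g_v}}Tv\Bigr|^2=|v|^2(1-2\kappa_v\cos\theta+\kappa_v^2)\le2 .
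\]
The pyramid formula gives $A_v\,u_v\cdot Tv=2d\,e^{\ell/2}m_v$. Hence
\[
 A_v\,u_v\cdot v\le\sqrt2A_v+2d\,e^{\ell/2}\frac{\kappa_vm_v}{\sqrt{g_v}} .
\]
Thus the left-hand side of \eqref{eq:divergence} is at most $\sqrt2\Area(P)+2dV_*e^{\ell/2}\mathcal E$. We conclude by dividing by $2dV_*=\sqrt2A_*$.
\end{proof}

\begin{proposition}\label{prop:loss}
We have $\mathcal E\le c_d\tau$, where $c_d=0.303,\ 0.312,\ 0.326,\ 0.035$.
\end{proposition}

\begin{proof}
Each frame contains at most one pair of facet vectors, and so does the set of exceptional vectors. In $D_5$, the ten frames with $k=4$ have $\sum_C\tau_C=8\tau$, and the remaining frame has $\tau_C=\tau$. In $E_d$ the sum of the projections onto the spans of the frames is scalar, by Schur's lemma. So \ref{R2} gives $\sum_C\tau_C=22.5\,\tau$, $54\,\tau$, $135\,\tau$ for $d=6,7,8$.

Let $d=7$ and let $v$ be an exceptional facet vector. Then $g_v\ge1-\tau/2\ge0.927$. A vector $b$ in a frame $C$ has $g_b\le1+\tau_C\le1+\tau\le1.146$. Lemma~\ref{lem:exceptional} and Proposition~\ref{prop:thin} give
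\[
 \frac{7\kappa_vm_v}{\sqrt{g_v}}\le0.43\cdot\frac{1+\sqrt2}6\cdot27\sqrt{\frac{1.146}{0.927}}\cdot2.08\,K_5\tau\le0.295\cdot18\cdot2.08\,K_5\tau .
\]
Summing Proposition~\ref{prop:thin} over the frames and adding this term, we find
\[
 \mathcal E\le\frac{0.59\,\tau}{dV_*}\times
 \begin{cases}
  8\cdot2.11\,K_3+K_4,&d=5,\\
  22.5\cdot2.16\,K_4,&d=6,\\
  (54+18)\cdot2.08\,K_5,&d=7,\\
  135\,K_7,&d=8.
 \end{cases}
\]
The values \eqref{eq:frameconstants} give the stated constants.
\end{proof}

\section{Proof of the main result}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{R1}, equality holds in \eqref{eq:main} for $\Vor(L)$. By scaling, it remains to show that every competitor $P$ is congruent to this cell. Let $\ell$ and $\tau$ be as in Proposition~\ref{prop:near}, and put
\[
 q(x):=e^{-x/(2d)}-e^{-x/2}.
\]
Since $\Area(P)\le A_*$, Propositions~\ref{prop:deficit} and~\ref{prop:loss} give $q(\ell)\le\mathcal E\le c_d\tau$.

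The function $q$ is concave on $[0,\ell_0]$ and vanishes at $0$. By \eqref{eq:near},
\[
 q(\ell)\ge\frac\ell{\ell_0}\,q(\ell_0)\ge\frac{q(\ell_0)}{\tau_0}\,\tau,\qquad\text{where}\qquad\frac{q(\ell_0)}{\tau_0}>0.309,\ 0.338,\ 0.329,\ 0.344 .
\]
Each of these numbers exceeds the corresponding $c_d$. Therefore $\tau=0$, and $H=0$ by Lemma~\ref{lem:cone}.

Now $P=P_0$, and \eqref{eq:phi} forces $\varphi_\alpha=\alpha$ for every root. So $P\subset\Vor(L)$ by \ref{R1}. Both bodies have volume $V_*$, hence they coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
For $d=2$, a parallelohedron has at most six sides. Among such polygons containing a given disc, the circumscribed regular hexagon has the least perimeter. The cases $d=3$ and $d=4$ are \cite[Theorem~1.1]{CNrhombic} and \cite[Corollary~1.3]{NSfour}. Theorem~\ref{thm:main} covers $5\le d\le8$, and Proposition~\ref{prop:nine} gives a counterexample for each $d\ge9$.
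\end{proof}

\end{document}
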